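# The Cartwright–Steger surface from three reflections over $\mathbb F_9$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stipsicz and Szabó described the Cartwright–Steger surface and its real structure by explicit braid and permutation data. We give a short proof of their four main theorems in which every calculation can be done by hand. Their permutations come from a rigid triple of reflections over $\mathbb F_9$, and the surface is a cover of the weighted hypersurface $a^3-b^2=d^3$ branched along $t^3-3at+2b=0$.

## 1. Introduction

Let $S$ be a sphere with a distinguished point $\infty$ and three further marked points. Its mapping class group is $B_3/\text{centre}\cong\mathrm{PSL}_2(\mathbb Z)$. Put $\Delta=\sigma_1\sigma_2\sigma_1$, $\delta=\sigma_1\sigma_2$, $\zeta_n=\exp(2\pi\sqrt{-1}/n)$, $\omega=\zeta_3$ and $\mathbb P^1_\circ=\mathbb P^1\setminus\{0,1,\omega,\omega^2\}$. Permutations and loops are composed from right to left. Stipsicz and Szabó [SS] consider three objects.

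* The $S$-bundle over $\mathbb P^1_\circ$ with monodromy $\beta=(\sigma_1^3,\ \Delta,\ \delta\Delta\delta^{-1},\ \delta^2\Delta\delta^{-2})$.
* A $288$-fold branched cover $C\to S$. Its sheets are the cosets of a subgroup $H$ of order $21$ in $G=U_3(3)$. Its monodromy is an explicit tuple $(x,p,q,r)$ with $xpqr=1$, recalled in Lemma 4. Taking this cover fibrewise gives a $C$-bundle $Z^\circ\to\mathbb P^1_\circ$.
* The pencil of lines $L_z\colon 3x_0=z(2x_1+x_2)$ in $\mathbb P^2$. The distinguished point of $L_z$ lies on the line $\Lambda\colon x_1=x_2$. The other three marked points lie on the cubic $\mathcal C\colon x_0^3=x_1^2x_2$.

**Theorem** ([SS, Theorems 1.1–1.4]).

**(A)** *The marked points of $L_z$ are distinct exactly for $z\in\mathbb P^1_\circ$. At $z=0$ two of them collide at the cusp like $\pm z^{3/2}$. For $z^3=1$ the line $L_z$ is tangent to $\mathcal C$ at a point of $\Lambda$. For a suitable marking and meridians, the monodromy of the pencil is $\beta$.*

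**(B)** *The covers of the lines $L_z$ complete to a smooth projective surface with a morphism $h\colon W\to\mathbb P^1$. As a smooth fibration, $W$ extends $Z^\circ$ and is the closed four-manifold $Z$ of [SS]. Moreover:*

1. *Over $\mathbb P^1_\circ$, $h$ is a bundle with fibre of genus $109$.*
2. *The fibres over $1,\omega,\omega^2$ are double, with smooth reduction of genus $55$.*
3. *The fibre over $0$ has four components, of geometric genera $4,4,10,10$. Its singularities are three ordinary eightfold points, and its Euler characteristic is $-69$.*
4. *$\chi(W)=39$. The points above the distinguished points sweep out $36$ disjoint $(-1)$-curves, whose contraction $W_0$ has $\chi(W_0)=3$.*

**(C)** *Complex conjugation lifts to an antiholomorphic involution $\tilde\kappa$ of $W$ over $z\mapsto\bar z$, which descends to a real structure $c$ on $W_0$. Exactly four of the $36$ curves are invariant, and each of these has real points. Also $\chi(\operatorname{Fix}\tilde\kappa)=-5$ and $\chi(\operatorname{Fix}c)=-1$.*

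**(D)** *There is a biholomorphism from $W_0$ to the Cartwright–Steger surface $Y$ that carries $c$ to the Borisov–Yeung real structure.*

**Previous work.** Cartwright and Steger [CS] found $Y$. Stover [St] observed that it is the quotient, by a group of order $21$, of a surface with symmetry $U_3(3)\times\mathbb Z/3$. Cartwright, Koziarz and Yeung [CKY] studied $Y$ as a cover of a Deligne–Mostow orbifold and found the genus $109$ fibration. The real structure is due to Borisov and Yeung [BY], and $\chi(\operatorname{Fix}c)=-1$ is also derived in [SS2] from the Albanese fibration.

The only proof of the Theorem that I know is the one in [SS]. It relies on machine calculations in $G$ and on its $288$ cosets. It constructs $Z$ and $W$ separately, the latter over a plane blown up seven times with six curves contracted, and then finds the $36$ spheres and computes their normal bundles. It deduces (D) from Yau's theorem, the classification of surfaces of general type with Euler number three, and the absence of real structures on fake projective planes.

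**What is new.** The statement is that of [SS]. The proof is simpler in three ways.

* Linear algebra with three $3\times3$ matrices replaces the machine calculations. One rigidity lemma lifts the braids, lifts complex conjugation, and identifies the cover with the arithmetic one.
* We construct $W_0$ first and obtain $W$ by blowing up $36$ points. There is only one construction, and no self-intersection number has to be computed.
* We prove (D) by direct comparison with the lattice defining $Y$, with no classification theorem.

No result of [SS] is assumed, and neither is the fibration of [CKY]. Parts (A)–(C) use only classical facts. Part (D) also uses the published description of $Y$ and $\operatorname{Aut}Y$, stated in §7; its sources do use computers.

I borrow three devices from [SS]: the $j$-invariant in §3, the octahedral chart at the cusp, and the reduction of $\chi(\operatorname{Fix}\tilde\kappa)$ to the singular fibre. The surface $X$ below is suggested by the orbifold in [CKY]. Lemma 2 is an instance of the classical rigidity of Jordan–Pochhammer or Thompson tuples (see [V]), proved with Coxeter's formula for a product of reflections [Co].

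## 2. Three reflections

Write $\mathbb F_9=\mathbb F_3[i]$ with $i^2=-1$, and let $V$ be a nondegenerate Hermitian space of dimension $3$ over $\mathbb F_9$. Then $G=U(V)/\langle i\rangle\cong SU(V)$. We use the following standard facts [At].

* $G$ is simple of order $6048=2^5\cdot3^3\cdot7$, with nonabelian Sylow $3$-subgroups.
* Its primitive action of degree $28$ is the action on isotropic lines, and $U(V)$ is transitive on the $224$ nonzero isotropic vectors.
* For a nondegenerate plane $P\subset V$, the group $U(P)$ has order $96$. It embeds in $G$ by acting trivially on $P^\perp$.
* $\operatorname{Aut}G=G\rtimes\langle\mathrm{Fr}\rangle$, where $\mathrm{Fr}$ is induced by $i\mapsto-i$. The involutions outside $G$ form one conjugacy class, of size $252$.
* The normalizer of a Sylow $7$-subgroup is a Frobenius group, of order $21$ in $G$ and of order $42$ in $\operatorname{Aut}G$.

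Thus $G/H$ is the set $\Omega$ of the $288$ Sylow $7$-subgroups, and all of $\operatorname{Aut}G$ acts on it.

**Lemma 1.** *(a) Each involution in $\operatorname{Aut}G\setminus G$ fixes exactly $8$ points of $\Omega$.*

*(b) An element of order $3$ in $H$ preserves exactly one line of $V$.*

*(c) The groups $U(P)$ and the $2$-subgroups of $G$ act freely on $\Omega$.*

*Proof.* (a) Each point is fixed by $7$ such involutions, and $288\cdot7/252=8$.

(b) An element of order $7$ acts irreducibly on $V$, because $9$ has order $3$ modulo $7$. So it has three distinct eigenlines over $\overline{\mathbb F}_9$. An element of order $3$ in its normalizer does not commute with it, and hence permutes these lines cyclically. Such an element is unipotent with a one-dimensional fixed space.

(c) Point stabilizers are conjugates of $H$, so only elements of order $3$ in $U(P)$ need attention. These preserve both $P^\perp$ and a line in $P$, so by (b) they fix no point of $\Omega$. ∎

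A *reflection* with *root* $e$ will mean the unitary map
$$w\mapsto w+(i-1)\frac{\langle w,e\rangle}{\langle e,e\rangle}\,e,$$
which has eigenvalues $(i,1,1)$, or its image in $G$. Call a triple of reflections $(p,q,r)$ *good* if the roots form a basis of $V$ and $pqr$ has order $2$ in $G$. The span of the roots is invariant under $p,q,r$, so the first condition holds whenever the triple generates $G$.

**Lemma 2 (rigidity).** *Any two good triples are conjugate in $G$.*

*Proof.* Use the roots $e_1,e_2,e_3$ as a basis. The $j$th reflection differs from $I$ only in row $j$. Collect these three rows into a matrix $M=M_-+iI+M_+$, with $M_-$ strictly lower and $M_+$ strictly upper triangular.

Put $g=pqr$. Computing $w'=gw$ changes the coordinates one at a time, in the order $3,2,1$. Hence $w'=(iI+M_-)w+M_+w'$, which gives
$$(I-M_+)(g+iI)=M_--iI-iM_+ .$$
As $g$ is a scalar times an involution, it is diagonalizable with eigenvalues $(\lambda,\lambda,-\lambda)$. From $\det g=i^3$ we get $\lambda=-i$. So the right-hand side has rank one. Its diagonal entries are $-i$, so after rescaling the $e_j$ all its entries are $-i$. Therefore
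$$
p=\begin{pmatrix}i&1&1\\0&1&0\\0&0&1\end{pmatrix},\quad
q=\begin{pmatrix}1&0&0\\-i&i&1\\0&0&1\end{pmatrix},\quad
r=\begin{pmatrix}1&0&0\\0&1&0\\-i&-i&i\end{pmatrix}. \tag{1}
$$
The ratio $\langle e_k,e_j\rangle/\langle e_j,e_j\rangle=M_{jk}/(i-1)$ is $1+i$ for $k>j$ and $1-i$ for $k<j$. By Hermitian symmetry the three norms $\langle e_j,e_j\rangle$ are equal, and a common rescaling makes them $1$. The Gram matrix is now determined too, so the change of basis between two good triples is unitary. ∎

**Lemma 3.** *Let $(p,q,r)$ be good, and put $x=(pqr)^{-1}\in G$.*

*(a) $pqp=qpq$, the element $pq$ has order $12$, and $\langle p,q\rangle=U(P)$ for a nondegenerate plane $P$.*

*(b) $\langle x,r\rangle$ has order $108$. Its orbits on $\Omega$ have sizes $36,36,108,108$.*

*(c) $p,q,r$ generate $G$.*

*Proof.* (a) The plane $P=\operatorname{span}(e_1,e_2)$ has Gram determinant $-1$, and $p,q\in U(P)$. On $P$, (1) gives
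$$pqp=qpq=\begin{pmatrix}0&i\\1&0\end{pmatrix},\qquad\text{so}\qquad (pq)^3=(pqp)^2=iI.$$
Modulo scalars, $pqp$, $pq$ and $p$ have orders $2,3,4$. They generate a quotient of the $(2,3,4)$ triangle group $S_4$ containing an element of order $4$, hence $S_4$ itself. So $\langle p,q\rangle$ has order $4\cdot24=96$.

(b) By (1), $x$ is represented by the map $ipqr\colon w\mapsto w+(w_1+w_2+w_3)(e_1-e_2+e_3)$. This map and $r$ both fix the isotropic vector $e=e_1-e_2$. The stabilizer $J$ of $e$ in $U(V)$ has order $4\cdot6048/224=108$ and embeds in $G$.

The group $J$ acts on $e^\perp=\operatorname{span}(e,e_3)$ by maps $e_3\mapsto\lambda e_3+\mu e$. This defines a homomorphism $J\to\mathbb F_9\rtimes\langle i\rangle$. The images of $r$ and $x$ are $(\lambda,\mu)=(i,0)$ and $(-1,1)$, which generate the target. So the kernel has order $3$. If $\langle x,r\rangle\ne J$, this extension splits and a Sylow $3$-subgroup of $G$ is $\mathbb Z/3\times\mathbb F_9$, which is abelian. Hence $\langle x,r\rangle=J$.

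Now $G/J$ is the set of $56$ nonzero isotropic vectors modulo $\langle i\rangle$, two on each isotropic line. An element of order $3$ in $H$ fixes at most two of them by Lemma 1(b), and so exactly two since $56\equiv2\pmod 3$. The $H$-orbits have size $7$ or $21$, and contain respectively one or none of these fixed points. Their sizes are therefore $7,7,21,21$. Through double cosets, an $H$-orbit of size $m$ on $G/J$ corresponds to a $J$-orbit of size $108m/21$ on $G/H$.

(c) The order of $\langle p,q,r\rangle$ is divisible by $\operatorname{lcm}(96,108)=864$, so its index is $1$ or $7$. A simple group of order $6048>7!$ has no subgroup of index $7$. ∎

**Lemma 4.** *The triple of [SS] is good, after applying $\mathrm{Fr}$ if necessary.*

*Proof.* In [SS], $q=ypy^{-1}$ and $r=yqy^{-1}$, where $y=mn$ and $p=n^3m^3n^2$. Here $m$ and $n$ are the words $ab$ and $ab^{-1}$ in their generators. On $28$ points:

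```
m  = (1 3 8 7 14 19 17)(2 6 15 10 9 12 22)(4 11 20 28 5 13 23)(16 21 26 25 24 18 27)
n  = (1 22 19 12 11 5 2)(3 17 14 13 15 10 4)(6 18 9 8 25 16 7)(20 24 23 27 28 26 21)
y  = (1 2 3)(4 8 24)(5 6 27)(7 15 9)(10 11 13)(12 20 18)(14 23 16)(17 19 22)(21 28 25)
p  = (1 13 11 17)(2 3 12 14)(4 7 23 26)(5 9 21 18)(6 19 22 8)(15 20 27 25)
py = (1 3 13 10 17 22)(2 12 27 9 23 16)(4 6 25 18 14 26)(5 19 8 24 7 20)(15 21 28)
```

Thus $y^3=1$, and $pqr=(py)^3$ has order $2$.

The element $p$ has order $4$, so $V$ is the orthogonal sum of its eigenspaces. It fixes an isotropic line (the point $10$), so it has a repeated eigenvalue. Hence $p$ or $\mathrm{Fr}(p)$ is a reflection.

The span of the three roots is invariant under $\langle p,y\rangle$. This group is transitive on the $28$ points, so it contains an element of order $7$ and acts irreducibly. Hence the roots span $V$. ∎

Let $F$ be the fundamental group of $S$ minus its marked points. A *standard basis* of $F$ consists of meridians $\gamma_1,\gamma_2,\gamma_3$ along disjoint arcs, with $(\gamma_1\gamma_2\gamma_3)^{-1}$ a meridian of $\infty$. The cover $C\to S$ is given by the surjection $\rho\colon F\to G$ sending a standard basis to $(p,q,r)$. It has no deck transformations, since $H$ is self-normalizing.

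**Corollary 5.** *Let $\phi\in\operatorname{Aut}F$ be induced by a homeomorphism of the marked sphere fixing $\infty$. Then $\rho\phi=\alpha\rho$ for a unique $\alpha\in\operatorname{Aut}G$, and $\alpha\in G$ exactly when the homeomorphism preserves orientation. In particular, $\rho$ sends every standard basis to a good triple.*

*Proof.* The map $\phi$ sends each $\gamma_j$ to a conjugate of some $\gamma_k^{\pm1}$, and $\gamma_1\gamma_2\gamma_3$ to a conjugate of $(\gamma_1\gamma_2\gamma_3)^{\pm1}$. The sign records the orientation. Since $\rho\phi$ is onto, $\rho\phi$ (for the sign $+$) or $\mathrm{Fr}\circ\rho\phi$ (for the sign $-$) gives a good triple. Apply Lemma 2. ∎

## 3. The base surface and the proof of (A)

In $\mathbb P(1,2,2,3)$, with coordinates $[t:a:d:b]$, put
$$X=\{a^3-b^2=d^3\},\qquad f=t^3-3at+2b,\qquad D=X\cap\{f=0\},\qquad z=d/a .$$
The surface $X$ is normal. The map $z$ is defined away from the point $o=[1:0:0:0]$, which is not on $D$.

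For $z^3\ne1$, including $z=\infty$, the value of $z$ determines $(a,d,b)$ up to a unique weighted scaling. So the fibre is the $t$-line, and $t=\infty$ corresponds to $o$. We mark this point and the roots of $f$. The discriminant of $f$ is $108d^3$, so the roots are distinct unless $z=0$.

**Near $z^3=1$.** Put $a=1$, so that $z^3=1-b^2$. Over a small disc, $X\setminus\{o\}$ is $\{(t,b)\}/\pm1$. The roots of $f$ stay distinct as $b\to0$. The point $t=b=0$ is an $A_1$ singularity lying on $D$. These three points and $o$ are the only singularities of $X$.

**Near $z=0$.** Put $a=1$ and $b=\sqrt{1-z^3}$. Then
$$f=(t-1)^2(t+2)-\frac{2z^3}{1+b}.$$
Two roots collide at $k=[1:1:0:1]$. In the local coordinates $z$ and $s=(t-1)\sqrt{(t+2)(1+b)/2}$ at $k$, the curve $D$ is the cusp $s^2=z^3$.

*Proof of (A).* Put
$$[x_0:x_1:x_2]=[\,dt:at-b:at+2b\,]. \tag{2}$$
Then $2x_1+x_2=3at$, $\;x_2-x_1=3b$ and $x_1^2x_2-x_0^3=b^2f$. So for $z^3\neq1$, (2) identifies our marked $t$-sphere with the marked line $L_z$. It sends $k$ to the cusp $[0:0:1]$. For $z^3=1$, on $L_z$ we have
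$$27(x_0^3-x_1^2x_2)=(x_1-x_2)^2(8x_1+x_2),$$
which shows the tangency on $\Lambda$.

Triples of distinct points in $\mathbb C$, up to affine maps, form the modular orbifold. Use the coordinate $w=1728/j=(a^3-b^2)/a^3$. The standard loops $\ell_0,\ell_1,\ell_\infty$ around $w=0,1,\infty$ have product $1$ and monodromies $\sigma_1,\Delta,\delta$. Our family is the pullback by $w=z^3$. Under this map the loops
$$\ell_0^3,\qquad\ell_1,\qquad\ell_\infty\ell_1\ell_\infty^{-1},\qquad\ell_\infty^2\ell_1\ell_\infty^{-2}$$
lift to a standard system of meridians of $0,1,\omega,\omega^2$. Their monodromy is $\beta$. ∎

## 4. The surface $W_0$

Put $X^*=X\setminus(D\cup\{o\})$, which is smooth. Let $X^\circ\subset X^*$ be the part over $\mathbb P^1_\circ$. It is a fibre bundle over an aspherical base, so $F$ is a normal subgroup of $\pi_1(X^\circ)$.

Let $\kappa$ be coordinatewise conjugation on $X$. Let $\tilde\pi\supset\pi_1(X^\circ)$ be the group of all lifts of $1$ and $\kappa$ to the universal cover of $X^\circ$. It normalizes $F$ and acts on it through homeomorphisms of the fibre. By Corollary 5, the rule
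$$\rho(g\gamma g^{-1})=\rho(g)\rho(\gamma)\rho(g)^{-1}\qquad(g\in\tilde\pi,\ \gamma\in F) \tag{3}$$
defines a unique extension $\rho\colon\tilde\pi\to\operatorname{Aut}G$. It sends $\pi_1(X^\circ)$ onto $G$, and it sends the lifts of $\kappa$ outside $G$. Acting on $\Omega$, it gives a connected $288$-fold cover of $X^\circ$ together with an antiholomorphic involution over $\kappa$.

This cover extends without ramification over $X^*$, because $\rho$ kills the meridians of the four missing fibres:

* A meridian of $z=0$, taken with $t$ constant, acts on a suitable standard basis by $\sigma_1^{\pm3}$. This fixes the triple $(p,q,r)$, since $pqp=qpq$.
* A meridian of a fibre over $z^3=1$ is a loop with $t\neq0$ constant and $b$ circling $0$. It commutes with $F$, since the family over the $b$-disc is topologically trivial.

By the Grauert–Remmert theorem, the cover extends uniquely to a finite map $W_0\to X$ with $W_0$ normal and projective. By uniqueness, the involution extends to a real structure $c$ on $W_0$.

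**Proposition 6.** *$W_0$ is smooth. It has $36$ points above $o$ and $3$ points above $k$.*

*Proof.* Each point of $D\cup\{o\}$ has a neighbourhood $N=B/K$, where $B$ is a neighbourhood of $0$ in the $(u,v)$-plane and $K$ is a finite linear group:

| point | quotient map | $K$ |
|---|---|---|
| $o$ | $t=1$, $\ (a,d,b)=(u^4+8uv^3,\ 4u^3v-4v^4,\ u^6-20u^3v^3-8v^6)$ | $Q_8$ |
| $k$ | $(z,s)=(\Phi_8,\Phi_{12})$ | order $96$ |
| $A_1$ points | $a=1$, $\ (t,f)=(u,v^4)$ | $\langle\operatorname{diag}(-1,\zeta_8)\rangle$ |
| other points of $D$ | $(u,v)\mapsto(u,v^4)$ | $\mathbb Z/4$ |

Here $\Phi_8=u^8+14u^4v^4+v^8$ and $\Phi_{12}=u^{12}-33u^8v^4-33u^4v^8+v^{12}$.

The first two rows are Klein's tetrahedral and octahedral invariants [Kl]. In the second, $K$ is the Shephard–Todd group no. 8 [ST]. It acts on the sphere of lines as the rotation group of a cube whose vertices are the zeros of $\Phi_8$, and
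$$\Phi_8^3-\Phi_{12}^2=108\,\bigl(uv(u^4-v^4)\bigr)^4 .$$

In each row, $B\to N$ is unramified over $X^*$ and has ramification index $4$ along $D$. So $K$ is the quotient of $\pi_1(N\cap X^*)$ by the fourth powers of the meridians of $D$. These meridians map to reflections, which have order $4$. Hence $\rho$ induces a homomorphism $K\to G$, and the preimage of $N$ in $W_0$ is $(B\times\Omega)/K$.

In each row, $K\to G$ is injective:

* At $o$, a general line in $B$ maps two-to-one onto a neighbourhood of $t=\infty$ in a fibre. So $-1\in Q_8$ maps to a conjugate of $x\neq1$. Every nontrivial subgroup of $Q_8$ contains $-1$.
* At $k$, the image contains the monodromies $p,q$ of the two colliding points. These generate $U(P)$, of order $96$.
* In the last two rows, $K$ is a cyclic $2$-group, and its subgroup of order $4$ is generated by a meridian of $D$.

By Lemma 1(c), $K$ acts freely on $\Omega$. So $(B\times\Omega)/K$ is a disjoint union of $288/|K|$ copies of $B$. ∎

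## 5. Proof of (B)

Let $W$ be the blow-up of $W_0$ at the $36$ points above $o$. The exceptional curves $\Sigma_j$ are disjoint $(-1)$-curves. Near each of these points, $z=d/a$ is a ratio of coprime quartic forms in $u,v$. So $z$ becomes a morphism $h\colon W\to\mathbb P^1$, and the $\Sigma_j$ form the locus $t=\infty$.

Near $\Sigma_j$, the map $h$ depends only on $[u:v]$. It is the quotient map of $\mathbb P^1$ by $Q_8/\pm1$. It is ramified exactly at the six simple zeros of $b$, which lie over $z^3=1$. We now read off the fibres from the charts.

**Regular fibres.** Over $\mathbb P^1_\circ$, $h$ is a proper submersion and is the fibrewise cover $C\to S$ of the marked pencil. Such a fibrewise cover is unique, because $C\to S$ has no deck transformations. By (A), it is $Z^\circ$. By Lemma 1(c),
$$\chi(C)=288\left(2-\tfrac12-3\cdot\tfrac34\right)=-216,$$
so $C$ has genus $109$.

**Fibres over $z^3=1$.** At every point of such a fibre, $1-h^3=b^2/a^3$ is the square of a local coordinate. On $\Sigma_j$ this holds because $b$ has simple zeros. Above an $A_1$ point it holds because $2b=3u-u^3+v^4$. Elsewhere, $(t,b)$ or $(f^{1/4},b)$ are local coordinates.

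So the fibre is twice a smooth curve. Taking the square root of $1-h^3$ gives an unramified double cover of a neighbourhood of the fibre, and this cover submerses onto a disc $\mathbb D$. By the equivariant Ehresmann theorem, the neighbourhood is $(C\times\mathbb D)/(\iota,-1)$, where $\iota$ is a free involution lifting $t\mapsto-t$. The reduced fibre $C/\iota$ has Euler characteristic $-108$ and genus $55$.

**The fibre over $0$.** Here $h$ is a submersion except at the three points above $k$. At those points $h=\Phi_8$, a product of eight distinct linear forms, so they are ordinary eightfold points.

The normalized fibre covers the $t$-sphere with branch points $\infty,1,-2$ and monodromies $x,\,pq,\,r$. These have orders $2,12,4$, and each generates a group acting freely on $\Omega$. The components correspond to the orbits of $\langle x,r\rangle$. An orbit of size $m$ gives a component with Euler characteristic
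$$m\left(\tfrac12+\tfrac1{12}+\tfrac14-1\right)=-\tfrac m6 .$$
By Lemma 3(b) the genera are $4,4,10,10$. The fibre has Euler characteristic $-48-3\cdot7=-69$. Consequently
$$\chi(W)=(-2)(-216)+3(-108)-69=39,\qquad\chi(W_0)=39-36=3 .$$

**Comparison with $Z$.** In [SS], $Z$ is defined by filling in $Z^\circ$. The filling over each cube root of unity is $(C\times\mathbb D)/(\iota,-1)$. The filling over $0$ is the cover of $S\times\mathbb D$ given by three copies of $(\Phi_8,\Phi_{12})$ above the cusp $s^2=z^3$, and by a product elsewhere. The attaching maps are the unique lifts of identifications of marked sphere bundles. These are exactly the pieces of $W$, so $W$ and $Z$ are fibre-preservingly diffeomorphic.

The choice of these identifications does not matter. Up to isotopy, two choices differ by an element of the centralizer of the local monodromy in $\mathrm{PSL}_2(\mathbb Z)$, that is, by a power of $\Delta$ or of $\sigma_1$ respectively. The first extends over its filling as $\iota\times\mathrm{id}$. The second extends as $s\mapsto-s$ near the cusp, which lifts to $(u,v)\mapsto\zeta_8(u,v)$. ∎

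## 6. Proof of (C)

The involution $c$ preserves the set of $36$ points, so it lifts to an involution $\tilde\kappa$ of $W$. Since (2) has real coefficients, $\tilde\kappa$ covers complex conjugation of the pencil.

The charts at $o$ and $k$ also have real coefficients. In either chart, let $\tilde K$ be generated by $K$ and $(u,v)\mapsto(\bar u,\bar v)$. Then $\rho$ gives a homomorphism $\tilde K\to\operatorname{Aut}G$, and $c$ acts on $(B\times\Omega)/K$ through the coset $\tilde K\setminus K$.

For an invariant metric, $\tilde K$ acts by isometries on the sphere of lines in $\mathbb C^2$. An element of $\tilde K\setminus K$ is an involution exactly when it acts on this sphere as a mirror symmetry. Indeed, both conditions say that it is coordinatewise conjugation in some basis.

Let $\bar K\subset SO(3)$ be the image of $K$. Let $E$ be either a one-point set or a finite $\tilde K$-invariant set of lines. As $K$ acts freely on $\Omega$, the number of fixed points of $c$ on $(E\times\Omega)/K$ is
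$$\frac1{|K|}\sum_{g\in\tilde K\setminus K}|E^g|\,|\Omega^g|\;=\;\frac8{|\bar K|}\sum_{\tau}|E^\tau|, \tag{4}$$
where $\tau$ runs over the mirror symmetries induced by $\tilde K$. To see the equality, note that $\Omega^g\neq\emptyset$ forces $g^2=1$ by freeness. Conversely, $g^2=1$ gives $|\Omega^g|=8$ by Lemma 1(a).

**At $o$.** The group $\bar K$ consists of the identity and the half-turns about three perpendicular axes. These axes lie over $z=1,\omega,\omega^2$. Conjugation preserves the first axis and exchanges the other two. There are four orientation-reversing isometries that do this, and two of them are mirror symmetries. By (4), exactly $8\cdot2/4=4$ of the $36$ points are real. So exactly four curves $\Sigma_j$ are invariant, each with real locus $\mathbb{RP}^1$.

**At $k$.** Here $\tilde K$ acts as the full symmetry group of the cube. It has nine mirror symmetries. Three of them fix no vertex, and six fix four vertices each. By (4), the fibre over $0$ has $8\cdot9/24=3$ real singular points. Taking $E$ to be the set of vertices, we find that $8\cdot(6\cdot4)/24=8$ of the branches at these points are real.

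The real locus of a smooth compact curve is a union of circles. The real locus of $h^{-1}(0)$ comes from that of its normalization by removing $8$ points and adding $3$. So it has Euler characteristic $-5$. Every other fibre has smooth reduction and contributes $0$. Additivity of the Euler characteristic over $\mathbb{RP}^1$ gives $\chi(\operatorname{Fix}\tilde\kappa)=-5$. Contracting the four circles gives $\chi(\operatorname{Fix}c)=-1$. ∎

## 7. Proof of (D)

We use the following description of $Y$ from [CKY, §1 and Main Theorem]. Let $\bar\Gamma$ be the projective unitary group over $\mathbb Z[\zeta_{12}]$ of the Hermitian form
$$\begin{pmatrix}\sqrt3+1&-1\\-1&\sqrt3-1\end{pmatrix}\oplus(-1).$$
It acts on the complex $2$-ball $\mathbb B$.

**(Y1)** $\bar\Gamma$ is the Deligne–Mostow lattice with weights $(2,2,2,7,11)/12$, and $\bar\Gamma\backslash\mathbb B=\mathbb P^2/S_3$ (see also [DM]). There are two branch curves. One is the image $D_A$ of the lines $X_j=X_l$, with index $3$. The other is the image $D_B$ of the lines $X_j=0$, with index $4$. A meridian of $D_B$ is represented by a matrix of order $4$ with eigenvalues $(\zeta_{12}^{\pm3},1,1)$.

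**(Y2)** $Y=\Pi\backslash\mathbb B$ with $\Pi=\Pi_2\cap\rho_3^{-1}(H)$. Here $\Pi_2$ is a normal subgroup of index $3$ in $\bar\Gamma$, and $\rho_3\colon\bar\Gamma\to G$ is the surjection given by $\zeta_{12}\mapsto i\in\mathbb F_9$.

**(Y3)** $\operatorname{Aut}Y\cong\mathbb Z/3$.

In [CKY], (Y2) is stated up to isomorphism of groups. By Mostow rigidity this determines the surface up to complex conjugation, and by (C) that ambiguity is harmless.

**Step 1: $X=\Pi_2\backslash\mathbb B$.** Put $t=(X_0+X_1+X_2)/3$. Define $a,b$ by requiring that the three numbers $t-X_j$ be the roots of $T^3-3aT+2b$. Then $\mathbb P^2/S_3=\mathbb P(1,2,3)$ with coordinates $[t:a:b]$, and $X_0X_1X_2=f$. Hence
$$D_A=\{a^3=b^2\},\qquad D_B=\{f=0\}.$$
Forgetting $d$ makes $X$ a cyclic triple cover of $\mathbb P(1,2,3)$ whose only branch curve is $D_A$.

Remove $D_A\cup D_B$ from the smooth part of $\mathbb P(1,2,3)$. By (Y1), $\bar\Gamma$ is the fundamental group of what remains, modulo $\mu_A^3$ and $\mu_B^4$, where $\mu_A,\mu_B$ are meridians. So $X$ is the quotient of $\mathbb B$ by a normal subgroup of index $3$ in $\bar\Gamma$.

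The chart $t=1$ is $\mathbb C^2$, so $\mu_A$ and $\mu_B$ normally generate $\bar\Gamma$. Every homomorphism $\bar\Gamma\to\mathbb Z/3$ kills $\mu_B$. Hence $\Pi_2$ is the only normal subgroup of index $3$.

**Step 2: the covers $Y\to X$ and $W_0\to X$ agree.** The smooth surface $X^*$ contains no branch curve of $\mathbb B\to X$. By purity of the branch locus, this map is unramified over $X^*$. By (Y2), the cover $Y\to X$ is therefore given by the action on $\Omega$ of
$$\rho'\colon\pi_1(X^*)\twoheadrightarrow\Pi_2\xrightarrow{\ \rho_3\ }G .$$
This map is onto, because $G$ is simple and nonabelian.

We claim that $\rho'$ sends a standard basis of $F$ to a good triple, after applying $\mathrm{Fr}$ if necessary. The $\gamma_j$ become conjugates of $\mu_B$ in $\bar\Gamma$, so by (Y1) their images are reflections. They generate a nontrivial normal subgroup of $G$, hence $G$ itself. The loop $\gamma_1\gamma_2\gamma_3$ represents $-1$ in the local fundamental group $Q_8$ at $o$, so its image has order at most $2$. The order is not $1$: otherwise two reflections would generate $G$, although they fix a common vector. This proves the claim.

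By Lemma 2, $\rho'=\alpha\rho$ on $F$ for some $\alpha\in\operatorname{Aut}G$. By the uniqueness in (3), the same equality holds on $\pi_1(X^\circ)$. Since $\alpha$ acts on $\Omega$, the two covers of $X^\circ$ are isomorphic. So are their normal completions, and $Y\cong W_0$.

**Step 3: the real structures.** By (Y3), the holomorphic and antiholomorphic automorphisms of $Y$ form a group of order $6$. By Sylow's theorem, its involutions are all conjugate under $\operatorname{Aut}Y$. So the biholomorphism can be chosen to carry $c$ to the Borisov–Yeung involution. ∎

**Remark.** One can also finish as in [SS], without (Y1) and (Y2). By adjunction, $K_{W_0}$ is the pullback of $K_X+\frac34D=\frac14\mathcal O(1)$, and $\mathcal O(1)^2=\frac12$ on $X$. So $K_{W_0}$ is ample and $K_{W_0}^2=288/32=9$. The classification invoked in [SS] (from [PY, CS, BY]) leaves only $Y$ and the fake projective planes. The latter have no real structure [KK].
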